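# Verifying a Minimum-Weight Basis with One Greedy Run and One Minimum Cut

Claude

*Autonomous unpublished manuscript*

## Abstract

In explorable uncertainty, each input weight is known to lie in a given set, and its exact value can be bought by a query. The verification problem asks, with all answers known beforehand, for the cheapest set of queries that proves some solution optimal. Diwan, Hellerstein, Megow and Schlöter solved this problem in polynomial time for minimum-weight matroid bases, with arbitrary query costs and with uncertainty areas that are finite unions of open and closed intervals. Most of their proof concerns the choice of the basis to be verified.

We give a short proof of their theorem. We show that the verification costs of all minimum-weight bases are given, up to a common constant, by an explicit linear function. The greedy algorithm with a fixed tie-breaking rule therefore finds a best basis, and one minimum cut finds its certificate. The proof of the cost formula uses no matroid axiom and applies to every family of feasible sets.

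## 1 Introduction

Suppose that we need a minimum-weight basis (MWB) of a matroid, but that the weight $w_e$ of each element $e$ is specified only by an *uncertainty area* $A_e\ni w_e$. A query reveals $w_e$ at cost $c_e\ge 0$. A set of queries is a *certificate* for a basis $B$ if its answers guarantee that $B$ is an MWB, whatever values the other elements take in their areas. In the *verification problem*, the true weights are part of the input, and the task is to find a basis and a certificate for it of the smallest possible cost.

The choice of basis matters. Take the graphic matroid of three parallel edges with unit query costs and the data below. Each edge on its own is an MWB, yet the three bases have three different verification costs.

| edge $e$ | area $A_e$ | weight $w_e$ | cheapest certificate for $\{e\}$ |
|---|---|---|---|
| $e_1$ | $[0,1]$ | $1$ | $\{e_2\}$ |
| $e_2$ | $[0,2]$ | $1$ | $\{e_1,e_2\}$ |
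| $e_3$ | $[1,2]$ | $1$ | $\{e_1,e_2,e_3\}$ |

Diwan, Hellerstein, Megow and Schlöter [2] proved that the problem is solvable in polynomial time when every area is a finite union of bounded intervals, open or closed. This paper gives a simpler proof of their theorem in full generality. It relies only on three textbook facts, stated in Section 2.1.

### Related Work

**Verification problems.** Erlebach and Hoffmann [3] solved the problem for spanning trees whose areas are open intervals or single points, using a reduction to bipartite vertex cover. The closest work to ours is [2], which contains the only earlier proof of the general theorem that we know of. It first selects a basis, through three exchange lemmas, six contraction and deletion rules, and a separate analysis of the remaining minor by the lower limit bases of [8]. It then reduces the verification of this basis to vertex cover by distinguishing four types of fundamental circuits.

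We keep the two-phase plan of [2] and the vertex cover idea of [2, 3]. The rules in [2] already favour contracting expensive elements whose weight is at the upper limit of their area, and deleting expensive elements whose weight is at the lower limit. Our tie-breaking rule expresses the same preferences.

**Bases that are optimal in every scenario.** A standard device in interval optimization is to test a solution against the scenario in which its own elements are as heavy as possible and all others are as light as possible. See Yaman, Karaşan and Pınar [11] for spanning trees, and Kasperski and Zieliński [7] for matroids. Lemma 5 below is this known test. Merino and Soto [9] showed that two bases which are both optimal in every scenario differ only in elements of known weight. The first step of our Lemma 6 is a one-sided version of their observation.

**Online and stochastic models.** The optimal verification cost is the benchmark for adaptive query algorithms. With open intervals, the best deterministic competitive ratio is $2$ for spanning trees [5] and for matroids [4], and randomization gives better ratios [6, 8]. A stochastic version with binary weights is studied in [1]. The paper [2] also contains online and learning-augmented results, which are separate from its main theorem and are not treated here.

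### Our Results

Write $L_e=\inf A_e$ and $U_e=\sup A_e$, and define the *signed cost* of an element by

$$
s_e=\begin{cases}
-c_e & \text{if } L_e<w_e=U_e,\\
+c_e & \text{if } L_e=w_e<U_e,\\
0 & \text{otherwise.}
\end{cases}
\tag{1}
$$

We show that the cost of verifying an MWB $B$ is $\sum_{e\in B}s_e$ plus a constant that does not depend on $B$. In the example, the signed costs are $-1,0,1$ and the constant is $2$.

The reason is that a certificate for one MWB can be converted into a certificate for any other MWB *without changing the worst-case weight vector* (Lemma 6). This lemma takes the place of the exchange lemmas, the contraction and deletion rules, and the analysis of the remaining minor in [2]. The first phase becomes a single run of the greedy algorithm, with ties broken by $s$ (Section 3).

In the second phase we look at one pair of elements at a time instead of a whole circuit, so the vertex cover constraints can be read off directly (Section 4). The two phases give the main theorem of [2], stated here as Theorem 10. Section 5 contains some consequences that are not needed for the proof.

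## 2 Preliminaries

Throughout, $M=(E,\mathcal I)$ is a matroid with $n$ elements and rank $r$. As in [2], it is given by an independence oracle. For $y\in\mathbb R^E$ and $X\subseteq E$, let $y(X)=\sum_{e\in X}y_e$.

### 2.1 Properties of bases and vertex covers

A basis $B$ is *$y$-minimum* if $y(B)\le y(T)$ for every basis $T$. An *exchange pair* of $B$ is a pair $(e,f)$ with $e\in B$ and $f\notin B$ such that $(B\setminus\{e\})\cup\{f\}$ is a basis. The *greedy algorithm* scans $E$ in a given order and keeps each element that preserves independence. The following facts are classical; see [10].

**Proposition 1.** *If the scanning order is non-decreasing in $y$, then the greedy algorithm returns a $y$-minimum basis.*

**Proposition 2.** *A basis $B$ is $y$-minimum if and only if $y_e\le y_f$ for every exchange pair $(e,f)$ of $B$.*

**Proposition 3.** *In a bipartite graph with at most $n$ vertices and non-negative vertex costs, a minimum-cost vertex cover can be found by one minimum $s$–$t$ cut computation, in strongly polynomial time $O(n^3)$.*

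### 2.2 Uncertainty areas and certificates

A *weighted uncertainty matroid* consists of $M$ and, for each $e\in E$, a bounded set $A_e\subseteq\mathbb R$ and a weight $w_e\in A_e$. Each element also has a query cost $c_e\ge0$. An MWB is a $w$-minimum basis.

Our algorithm uses $A_e$ only through its limits $L_e$ and $U_e$, which we assume to be given. For a finite union of intervals, they are the smallest and the largest endpoint.

**Definition 4.** A vector $y\in\prod_{e\in E}A_e$ is *consistent* with $Q\subseteq E$ if it agrees with $w$ on $Q$. The set $Q$ *verifies* a basis $B$, or is a *certificate* for $B$, if $B$ is $y$-minimum for every $y$ consistent with $Q$. A *minimum-cost certificate* minimizes $c(Q)$ over all sets $Q$ that verify some basis.

Since $w$ is always consistent, only MWBs can be verified. Conversely, $Q=E$ verifies every MWB. For an MWB $B$, let $v(B)$ denote the smallest cost of a certificate for $B$.

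#### 2.2.1 Characterizing certificates by one weight vector

For a basis $B$ and a set $Q\subseteq E$, define the *worst-case vector* $x^{B,Q}$ by

$$
x^{B,Q}_e=\begin{cases}
w_e & \text{if } e\in Q,\\
U_e & \text{if } e\notin Q \text{ and } e\in B,\\
L_e & \text{if } e\notin Q \text{ and } e\notin B.
\end{cases}
$$

This vector is at least $w$ on $B$ and at most $w$ outside $B$. Its entries need not belong to the areas.

**Lemma 5.** *A set $Q$ verifies a basis $B$ if and only if $B$ is $x^{B,Q}$-minimum.*

*Proof.* Let $x=x^{B,Q}$ and let $T$ be a basis. The coordinates of a vector $y$ consistent with $Q$ can be chosen independently. Taking the supremum over all such $y$ therefore gives

$$
\sup_y\,\bigl(y(B)-y(T)\bigr)=\sup_y\,\bigl(y(B\setminus T)-y(T\setminus B)\bigr)=x(B\setminus T)-x(T\setminus B)=x(B)-x(T).
$$

By definition, $Q$ verifies $B$ exactly when the left-hand side is at most $0$ for every $T$. ∎

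#### 2.2.2 Transferring certificates between bases

For a basis $B$, let

$$
P(B)=\{e\in B: w_e<U_e\}\cup\{e\notin B: w_e>L_e\}.
$$

These are the elements whose query changes the worst-case vector. In other words,

$$
x^{B,Q}_e\ne w_e\iff e\in P(B)\setminus Q. \tag{2}
$$

Moving an element $e$ from outside $B$ to inside $B$ changes its contribution to $c(P(B))$ by exactly the signed cost $s_e$ in (1). Hence

$$
c(P(B))=c(\{e\in E:w_e>L_e\})+s(B). \tag{3}
$$

**Lemma 6.** *Let $B$ and $B'$ be MWBs, let $D=B\triangle B'$ be their symmetric difference, and let $Q$ verify $B$. Then*

$$
Q'=(Q\setminus D)\cup\bigl(P(B')\cap D\bigr)
$$

*verifies $B'$, and $c(Q')\le c(Q)+s(B')-s(B)$.*

*Proof.* Let $x=x^{B,Q}$. By Lemma 5, $B$ is $x$-minimum. Since $w(B)=w(B')$, we have

$$
0\ \ge\ x(B)-x(B')\ =\sum_{e\in B\setminus B'}(x_e-w_e)+\sum_{e\in B'\setminus B}(w_e-x_e).
$$

Every term on the right is non-negative, so every term is zero. Thus $x=w$ on $D$, and $B'$ is also $x$-minimum.

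Next, $x^{B',Q'}=x$. Outside $D$, this holds because neither the basis nor the query set has changed. On $D$, we have $x^{B',Q'}=w=x$ by (2), because $Q'$ contains $P(B')\cap D$. So $B'$ is $x^{B',Q'}$-minimum, and $Q'$ verifies $B'$ by Lemma 5.

Finally, $x=w$ on $D$ implies $P(B)\cap D\subseteq Q$, again by (2). As costs are non-negative,

$$
c(Q')-c(Q)=c(P(B')\cap D)-c(Q\cap D)\le c(P(B')\cap D)-c(P(B)\cap D).
$$

The sets $P(B)$ and $P(B')$ agree outside $D$. The right-hand side therefore equals $c(P(B'))-c(P(B))$, which is $s(B')-s(B)$ by (3). ∎

## 3 Computing an MWB that is cheapest to verify

**Theorem 7.** *Sort $E$ by non-decreasing $w_e$, breaking ties by non-decreasing $s_e$. For this order, the greedy algorithm returns an MWB $B^*$ that is verified by a minimum-cost certificate.*

*Proof.* For all sufficiently small $\varepsilon>0$, the order is non-decreasing in $w+\varepsilon s$. By Proposition 1, every basis $B$ then satisfies

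$$
w(B^*)+\varepsilon s(B^*)\le w(B)+\varepsilon s(B).
$$

Letting $\varepsilon\to0$ shows that $B^*$ is an MWB. The same inequality then gives $s(B^*)\le s(B)$ for every MWB $B$.

Take a minimum-cost certificate $Q$ and an MWB $B$ that it verifies. Lemma 6 yields a certificate for $B^*$ of cost at most $c(Q)+s(B^*)-s(B)\le c(Q)$. ∎

## 4 Computing a cheapest certificate for a fixed basis

Fix an MWB $B$. By Lemma 5 and Proposition 2, a certificate for $B$ has to secure one inequality for each exchange pair. The following graph lists the ways in which such an inequality can fail.

**Definition 8.** The graph $G^B$ has vertex set $E$. Each exchange pair $(e,f)$ of $B$ contributes

- the loop $\{e\}$ if $U_e>w_f$,
- the loop $\{f\}$ if $w_e>L_f$,
- the edge $\{e,f\}$ if $U_e>L_f$.

A *vertex cover* of $G^B$ is a subset of $E$ that meets every loop and every edge.

**Lemma 9.** *A set $Q$ verifies the MWB $B$ if and only if $Q$ is a vertex cover of $G^B$.*

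*Proof.* Let $x=x^{B,Q}$. By Lemma 5 and Proposition 2, $Q$ fails to verify $B$ exactly when $x_e>x_f$ for some exchange pair $(e,f)$.

Suppose that $(e,f)$ is such a pair. Since $B$ is an MWB, we have $w_e\le w_f$, so the set $\{e,f\}\setminus Q$ is non-empty. According to whether this set is $\{e\}$, $\{f\}$ or $\{e,f\}$, the inequality $x_e>x_f$ reads $U_e>w_f$, $w_e>L_f$ or $U_e>L_f$. The set is therefore a loop or an edge of $G^B$ that $Q$ misses.

Conversely, suppose that $Q$ misses a loop or an edge contributed by $(e,f)$. According to whether it is $\{e\}$, $\{f\}$ or $\{e,f\}$, we have

$$
x_e=U_e>w_f\ge x_f,\qquad x_e\ge w_e>L_f=x_f,\qquad\text{or}\qquad x_e=U_e>L_f=x_f.
$$

So $Q$ does not verify $B$. ∎

**Algorithm 1** (computing an MWB and a minimum-cost certificate).

1. Sort $E$ lexicographically by $(w_e,s_e)$, and let $B$ be the greedy basis.
2. Build $G^B$, and let $F$ be the set of vertices that carry a loop.
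3. Compute a minimum-cost vertex cover $S$ of $G^B-F$ for the vertex costs $c$.
4. Return $B$ and $Q=F\cup S$.

**Theorem 10** (main theorem of [2]). *For every weighted uncertainty matroid with non-negative query costs, a minimum-cost certificate and an MWB that it verifies can be computed in polynomial time. Algorithm 1 does so with at most $n+r(n-r)$ oracle calls and $O(n^3)$ further operations.*

*Proof.* The vertex covers of $G^B$ are exactly the unions of $F$ with a vertex cover of $G^B-F$. By Lemma 9, $Q$ is thus a cheapest certificate for $B$. By Theorem 7, it is a minimum-cost certificate.

Step 1 sorts $E$ and makes $n$ oracle calls. Step 2 makes one oracle call and at most three comparisons for each of the $r(n-r)$ pairs in $B\times(E\setminus B)$. The graph $G^B-F$ has no loops, and each of its edges joins $B$ to $E\setminus B$. It is therefore bipartite, and Proposition 3 applies to Step 3. ∎

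## 5 Applications

### 5.1 Comparing the verification costs of all MWBs

**Corollary 11.** *Any two MWBs $B$ and $B'$ satisfy $v(B')-v(B)=s(B')-s(B)$. In particular, if elements of equal weight have equal signed cost, then all MWBs have the same verification cost.*

*Proof.* Applying Lemma 6 to a cheapest certificate for $B$ gives $v(B')-v(B)\le s(B')-s(B)$. Swapping $B$ and $B'$ gives the reverse inequality.

Under the additional hypothesis, an order sorted by $w_e$ is sorted lexicographically by both $(w_e,s_e)$ and $(w_e,-s_e)$. As in the proof of Theorem 7, its greedy basis both minimizes and maximizes $s$ over the MWBs. So $s$, and hence $v$, is constant on the MWBs. ∎

The hypothesis holds if every area is an open interval or a single point, since then $s=0$. It also holds if all elements have the same area and the same cost. These two cases include the equal-cost results of [2].

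### 5.2 Arbitrary families of feasible sets

The proofs of Lemmas 5 and 6 remain valid, word for word, when the bases are replaced by any non-empty family $\mathcal F\subseteq2^E$, such as the perfect matchings of a graph. So does the formula in Corollary 11. Hence a set $B\in\mathcal F$ that lexicographically minimizes $(w(B),s(B))$ always admits a minimum-cost certificate. We used the matroid structure only to find this set greedily and to reduce its optimality to comparisons of pairs.

### 5.3 The need for bipartite vertex cover

Every instance of minimum-cost bipartite vertex cover is an instance of the verification problem. Let $H$ be a bipartite graph with sides $X$ and $Y$, and let $N\in\{0,1\}^{X\times Y}$ be its biadjacency matrix. Take the matroid on $X\cup Y$ represented by $[\,I\mid N\,]$ over $\mathrm{GF}(2)$, with the vertex costs as query costs. Give every element the area $\{0,1\}$, and set $w=0$ on $X$ and $w=1$ on $Y$.

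Then $X$ is the unique MWB, its exchange pairs are the edges of $H$, and $G^X=H$. By Lemma 9, the certificates are exactly the vertex covers of $H$. Any algorithm for the verification problem must therefore be able to solve the problem in Step 3.
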